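# Komlós's lemma at all stopping times: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterise the convex sets of nonnegative optional processes in which every sequence has convex combinations that converge in probability at all stopping times. They are the sets that are bounded in probability at each stopping time and contain no sequence that behaves like the Rademacher functions. No martingale property, integrability or path regularity is assumed. For bounded convex sets, the property is also equivalent to compactness for convergence in law at all stopping times, and to pathwise convergence of empirical distributions along subsequences. For sequences bounded in $L^1$ we obtain a dichotomy of Rosenthal type. A counterexample shows that this dichotomy fails if the convex hull is only bounded in probability. Finally, we show that explosion is the only obstacle to replacing convergence in probability by almost sure convergence.

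## 1. Introduction

Bounded sets of random variables are rarely compact for convergence in probability. In stochastic optimisation the place of compactness is taken by Komlós's lemma [12, 7]: if nonnegative random variables $f_n$ have a convex hull that is bounded in probability, then suitable convex combinations $\tilde f_n\in\operatorname{conv}(f_n,f_{n+1},\dots)$ converge. For convex sets of nonnegative random variables this boundedness is also necessary [18].

Dynamic problems call for the same statement for processes. Föllmer and Kramkov [9] obtained convergence along a countable dense set of times. Czichowsky and Schachermayer [6] proved much more for nonnegative martingales and optional strong supermartingales starting at $1$: a single sequence of convex combinations converges in probability at *all* stopping times. Their motivation was portfolio optimisation under transaction costs, where the dual optimiser need not be right-continuous. They also showed that almost sure convergence at all stopping times can be impossible. Related results are due to Campi and Schachermayer [5] for processes of finite variation and to Melnikov [13] for semimartingales. Each of these theorems uses the special structure of its class of processes. Some restriction is needed, since the conclusion fails for the deterministic Rademacher functions.

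In this paper we find the exact restriction. Our main result (Theorem 2.5 and Corollary 2.6) says that Komlós's lemma holds at all stopping times in a convex set of nonnegative optional processes *if and only if* the set is bounded in probability at each stopping time and contains no Rademacher sequence. Signed processes are covered too. Under the boundedness condition, the lemma holds exactly when every sequence has a subsequence that converges in law at all stopping times.

The criterion is easy to apply. It holds whenever the suprema and the numbers of $\varepsilon$-oscillations of the paths are bounded in probability (Theorem 2.8). This contains the convergence theorems of [6], including the one for left limits, and it applies equally to processes that are not semimartingales.

Under Komlós's original hypothesis of boundedness in $L^1$, it is enough to test the given sequence rather than its convex hull (Theorem 2.9). In general it is not (Proposition 4.1). We also explain the counterexample of [6] to almost sure convergence. There the convex combinations explode at some stopping time, and nothing else can go wrong (Corollary 2.11).

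The closest earlier results come from Banach space theory. For deterministic processes our criterion is Rosenthal's dichotomy [15], in its form for Borel functions [16, 4]. Talagrand [17] proved that a bounded sequence in $L^1(P;B)$, with $B$ a Banach space, has convex combinations that at almost every $\omega$ are either weakly Cauchy or eventually equivalent to the basis of $\ell^1$. For paths this requires integrable suprema and yields almost sure convergence, and both fail in the setting of [6]. Our Lemma 3.2 is a measurable version of the exhaustion arguments behind these theorems, and Theorem 2.10 is close in spirit to [17]. We use the theorem of Bourgain, Fremlin and Talagrand [4] to pass from finitely many times to all times. At a single time, the description of Komlós limits through limiting distributions goes back to Aldous [1] and Balder [2]; see [3] for necessary and sufficient conditions in that case.

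Section 2 states the results. The main theorem is proved in Section 3, the counterexample is given in Section 4, and the remaining proofs are in Sections 5 and 6.

## 2. Formulation of the problem and main results

Let $(\Omega,\mathcal F,P)$ be a complete probability space with a filtration $(\mathcal F_t)_{0\le t\le1}$ satisfying the usual conditions. Processes are real-valued, and we follow [8] for their general theory. A *random time* is any $[0,1]$-valued random variable. Stopping times take values in $[0,1]$ unless stated otherwise.

By *convex combinations of* $(X^n)$ we mean a sequence $\widetilde X^n\in\operatorname{conv}(X^n,X^{n+1},\dots)$. We say that $X^n\to X$ *at all stopping times* if $X^n_\tau\to X_\tau$ in probability for every stopping time $\tau$. We write $\theta_K(y)=(-K)\vee(y\wedge K)$.

**Definition 2.1.** A set $\mathcal C$ of optional processes has the *Komlós property* if every sequence in $\mathcal C$ has convex combinations that converge at all stopping times to an optional process. It is *bounded* if, for every stopping time $\tau$, the set $\operatorname{conv}\{|X_\tau|:X\in\mathcal C\}$ is bounded in probability.

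Theorem 2.7 of [6] says that the nonnegative optional strong supermartingales starting at $1$ have the Komlós property. The basic obstruction to this property is the following.

**Example 2.2.** Let $r_n(t)=1$ if $t$ lies in the Cantor set and its $n$th ternary digit is $2$, and let $r_n(t)=0$ otherwise. Any sequence of convex combinations has a subsequence with disjoint supports. For a suitable $t$, this subsequence alternates between $0$ and $1$.

The obstruction can be invisible at deterministic times. Let $\sigma\le\frac12$ be a stopping time with a density and put $X^n_t=r_n(2(t-\sigma)^+)$. Then $X^n_t=0$ almost surely for each $t$, but $X^n_{\sigma+c/2}=r_n(c)$ for $c\in[0,1]$.

**Definition 2.3.** A sequence $(X^n)$ is a *Rademacher sequence* if there are $K>0$ and $a<b$ such that, for every $I\subseteq\mathbb N$, some random time $\rho$ satisfies
$$
E[\theta_K(X^n_\rho)]\ge b\quad(n\in I),\qquad E[\theta_K(X^n_\rho)]\le a\quad(n\notin I).
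$$

At the opposite extreme is a pathwise form of convergence.

**Definition 2.4.** A sequence $(X^n)$ is *empirically convergent* if there is a measurable family $\kappa_t(\omega)$ of probability measures on $[-\infty,\infty]$ such that, for every subsequence $(n_k)$,
$$
\frac1N\sum_{k=1}^N\delta_{X^{n_k}_t(\omega)}\longrightarrow\kappa_t(\omega)\quad\text{weakly}
$$
outside an evanescent set. This set may depend on the subsequence.

We can now state the main result.

**Theorem 2.5.** *For a bounded convex set $\mathcal C$ of optional processes, the following are equivalent.*

1. *$\mathcal C$ has the Komlós property.*
2. *Every sequence in $\mathcal C$ has a subsequence that converges in law at every stopping time.*
3. *Every sequence in $\mathcal C$ has an empirically convergent subsequence.*
4. *$\mathcal C$ contains no Rademacher sequence.*

*In this case the convex combinations in (1) can be taken to be arithmetic means over disjoint finite sets of indices.*

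For nonnegative processes no standing assumption is needed.

**Corollary 2.6.** *A convex set $\mathcal C$ of nonnegative optional processes has the Komlós property if and only if it contains no Rademacher sequence and $\{X_\tau:X\in\mathcal C\}$ is bounded in probability for every stopping time $\tau$.*

Convergence at all stopping times is not given by a metric, so an iterated limit need not in general be a single limit. This difficulty disappears under the conditions of Theorem 2.5. Let $\overline{\mathcal C}$ be the set of optional processes that are limits, at all stopping times, of sequences from $\mathcal C$.

**Corollary 2.7.** *Let $\mathcal C$ be a bounded convex set with the Komlós property. Then $\overline{\mathcal C}$ is bounded, convex and closed under convergence of sequences at all stopping times. Every sequence in $\overline{\mathcal C}$ has convex combinations that converge at all stopping times to an element of $\overline{\mathcal C}$.*

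We turn to a sufficient condition on the paths. Let $X^*=\sup_t|X_t|$. As in [6], let $M_\varepsilon(X)$ be the supremum of all $m$ for which there are times $t_0<\dots<t_m$ with $|X_{t_i}-X_{t_{i-1}}|>\varepsilon$ for $i=1,\dots,m$. For processes with left and right limits we put $X_{0-}=X_0$.

**Theorem 2.8.** *Let $\mathcal C$ be a convex set of optional processes with left and right limits. Suppose that $\{M_\varepsilon(X):X\in\mathcal C\}$ is bounded in probability for each $\varepsilon>0$, and that one of the following holds:*

- *the processes are nonnegative and $\{X^*:X\in\mathcal C\}$ is bounded in probability;*
- *$\operatorname{conv}\{X^*:X\in\mathcal C\}$ is bounded in probability.*

*Then for every sequence in $\mathcal C$ there are convex combinations $\widetilde X^n$, an optional process $X^{(1)}$ and a predictable process $X^{(0)}$ such that $\widetilde X^n\to X^{(1)}$ and $\widetilde X^n_-\to X^{(0)}$ at all stopping times.*

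Nonnegative optional strong supermartingales starting at $1$ satisfy these hypotheses by Doob's maximal and upcrossing inequalities [6, Lemma 6.1]. So we recover the convergence statements in Theorems 2.6, 2.7 and 2.11 of [6]. Another example is the set of optional processes with $E[X^*+\|X\|_{p\text{-var}}]\le1$, for any $p\ge1$. The hypotheses are of the same kind as Jakubowski's tightness conditions [10], but the convergence here takes place on the original probability space.

For a single sequence, Theorem 2.5 asks us to examine its whole convex hull. Under an $L^1$ bound this is unnecessary.

**Theorem 2.9.** *Let $(X^n)$ be optional processes with $\sup_n\sup_\tau E|X^n_\tau|<\infty$, where $\tau$ runs through the stopping times. Then there is a subsequence for which exactly one of the following holds.*

1. *There is an optional process $X$ such that every further subsequence has convex combinations converging to $X$ at all stopping times.*
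2. *The subsequence is a Rademacher sequence, and none of its sequences of convex combinations converges in probability at all stopping times.*

Our last results concern almost sure convergence.

**Theorem 2.10.** *Let $X^n$ and $X$ be optional processes with $X^n\to X$ at all stopping times. Then there is a subsequence such that every further subsequence $(n_k)$ satisfies*
$$
\frac1N\sum_{k=1}^N\big(|X^{n_k}_t-X_t|\wedge1\big)\longrightarrow0
$$
*outside an evanescent set. If in addition $\sup_n|X^n_\tau|<\infty$ almost surely for every stopping time $\tau$, then $\frac1N\sum_{k\le N}X^{n_k}\to X$ outside an evanescent set.*

**Corollary 2.11.** *Let $\mathcal C$ be a convex set with the Komlós property. A sequence in $\mathcal C$ has convex combinations that converge almost surely at all stopping times if and only if it has convex combinations $\widetilde X^n$ with $\sup_n|\widetilde X^n_\tau|<\infty$ almost surely for every stopping time $\tau$.*

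## 3. Proof of Theorem 2.5 and its corollaries

We first remove the filtration from the problem. We then prove a dichotomy for sequences (Proposition 3.5), and finally construct the convex combinations (Proposition 3.8).

**Lemma 3.1.** *Let $\lambda$ be a random probability measure on $[0,1]$, for instance $\delta_\rho$ for a random time $\rho$. There are $[0,1]\cup\{\infty\}$-valued stopping times $(\tau_s)_{s\ge0}$ such that*
$$
E\int H_t\,\lambda(dt)=\int_0^\infty E[H_{\tau_s};\,\tau_s\le1]\,ds\tag{3.1}
$$
*for every bounded optional $H$. Moreover, for optional processes $X^n$:*

- *(a) if $X^n\to0$ at all stopping times, then $E\int(|X^n_t|\wedge1)\,\lambda(dt)\to0$;*
- *(b) if $\{X^n\}$ is bounded, then $\operatorname{conv}\{|X^n_\rho|\}$ is bounded in probability for every random time $\rho$.*

*Proof.* Let $A$ be the dual optional projection of $t\mapsto\lambda([0,t])$, and put $\tau_s=\inf\{t:A_t>s\}$. The left side of (3.1) equals $E\int H\,dA$, and (3.1) follows by the usual change of time. Taking $H=1$ gives $\int_0^\infty P(\tau_s\le1)\,ds=1$. Hence (a) follows by dominated convergence.

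For (b), let $Y$ run through the convex combinations of the $|X^n|$ with rational weights. Then
$$
\sup_YP(Y_\rho>M)\le\int_0^\infty\sup_YP(Y_{\tau_s}>M,\ \tau_s\le1)\,ds .
$$
The right side tends to $0$ as $M\to\infty$, again by dominated convergence. ∎

Applying (a) to differences, we see that a sequence which converges in probability at every stopping time does so at every random time.

Because of the left limits in Theorem 2.8, we now allow a general time set. Let $T$ be a Polish space. A *field* is an $\mathcal F\otimes\mathcal B(T)$-measurable real function on $\Omega\times T$, and a random time is a $T$-valued random variable. Definitions 2.3 and 2.4 apply unchanged. A sequence of fields is *bounded* if $\operatorname{conv}\{|X^n_\rho|\}$ is bounded in probability for every random time $\rho$.

Countably many fields involve only countably many events. Hence there are a random variable $\xi$ with values in $\Delta=\{0,1\}^{\mathbb N}$ and Borel functions $f_n$ on $S=\Delta\times T$ such that
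$$
X^n_t=f_n(\xi,t).
$$
Let $Q$ be the law of $\xi$, and let $\pi:S\to\Delta$ be the projection. We write $\omega$ also for points of $\Delta$, and $E$ also for the expectation under $Q$.

We give $S$ a finer Polish topology, with the same Borel sets, in which all $f_n$ are continuous [11, Theorem 13.11]. Fix a complete metric and a countable base $(V_j)$ for it.

For a Borel set $D\subseteq S$, the projection $\pi(D)$ is analytic, hence $Q$-measurable. We call $D$ *negligible* if $Q(\pi(D))=0$. This means exactly that the corresponding subset of $\Omega\times T$ is evanescent. For a Borel function $g$, let $\sup_Dg$ and $\inf_Dg$ be the supremum and infimum over the fibres of $D$. They are $Q$-measurable functions on $\pi(D)$. Their difference, extended by zero, is denoted by $\operatorname{osc}_Dg$. A $Q$-measurable section $\sigma$ of $\pi$ determines a random time $\rho$ with $X^n_\rho=f_n(\sigma(\xi))$.

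Given a uniformly bounded sequence $(g_n)$ of Borel functions, call a Borel set $D$ *$\varepsilon$-small* if
$$
\limsup_nE[\mathbf 1_B\operatorname{osc}_Dg_n]\le\varepsilon\,Q(B)\quad\text{for all measurable }B\subseteq\Delta.
$$
This property passes to subsequences and does not depend on finitely many terms. The next lemma removes as many small sets as possible.

**Lemma 3.2.** *Let $\varepsilon>0$. After passing to a subsequence of $(g_n)$, one of the following holds.*

- *(i) Up to a negligible set, $S$ is covered by countably many $\varepsilon$-small sets.*
- *(ii) There is a nonnegligible Borel set $C$ with closed fibres such that, for every $j$ and every measurable $B\subseteq\pi(C\cap V_j)$,*
$$
\liminf_nE[\mathbf 1_B\operatorname{osc}_{C\cap V_j}g_n]\ge\varepsilon\,Q(B).
$$

*Proof.* Let $N\subseteq\mathbb N$ be infinite. Call a sequence $(A_j)$ of Borel subsets of $\Delta$ *admissible for $N$* if
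$$
G=\bigcup_j\big(V_j\cap\pi^{-1}(A_j)\big)
$$
is covered by countably many sets that are $\varepsilon$-small along $N$. Let $v(N)$ be the supremum of $\sum_j2^{-j}Q(A_j)$ over the admissible sequences. It is attained, because admissibility is preserved by countable termwise unions. Also $v(N')\ge v(N)$ whenever $N'\setminus N$ is finite.

Choose $N_1\supseteq N_2\supseteq\cdots$ with $v(N_{i+1})\ge\sup_{N\subseteq N_i}v(N)-1/i$, and let $N^*$ be a diagonal set. For infinite $N\subseteq N^*$ we have $v(N)\le v(N_{i+1})+1/i\le v(N^*)+1/i$ for all $i$. Hence $v(N)=v(N^*)$.

Take a maximising sequence $(A_j)$ for $N^*$ and put $C=S\setminus G$. The fibres of $C$ are closed. If $C$ is negligible, then (i) holds along $N^*$.

Otherwise we claim that (ii) holds along $N^*$. Suppose that it fails for some $j$ and $B$. Along some $N\subseteq N^*$, the variables $\operatorname{osc}_{C\cap V_j}g_n$ then converge weakly in $L^2$ to a limit that is at most $\varepsilon$ on a Borel set $B'\subseteq B$ with $Q(B')>0$. The set $C\cap V_j\cap\pi^{-1}(B')$ is $\varepsilon$-small along $N$. So replacing $A_j$ by $A_j\cup B'$ gives a sequence that is admissible for $N$. As $B'\subseteq\pi(C\cap V_j)$ is disjoint from $A_j$, we get $v(N)>v(N^*)$, a contradiction. ∎

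In the first case the whole time set can be controlled through countably many random variables.

**Lemma 3.3.** *Suppose that, for every $K\in\mathbb N$, alternative (i) holds for $g_n=\theta_K(f_n)$ and $\varepsilon=1/K$. Then $(X^n)$ has an empirically convergent subsequence.*

*Proof.* Let $\mathcal D_K$ be the countable family of small sets for the level $K$. For $D\in\mathcal D_K$, choose a $Q$-measurable section $\sigma_D$ of $D$ over $\pi(D)$ [11, Theorem 18.1]. Let $\Phi$ be a countable dense subset of $C([-\infty,\infty])$ consisting of Lipschitz functions with $\varphi=\varphi\circ\theta_K$ for all large $K$.

Komlós's theorem [12] says that an $L^1$-bounded sequence has a subsequence all of whose subsequences have Cesàro means converging almost surely to one limit. By diagonalisation, we apply it simultaneously to the countably many bounded sequences
$$
\operatorname{osc}_D\theta_K(f_n),\qquad\varphi(f_n(\sigma_D))\,\mathbf 1_{\pi(D)}\qquad(K\in\mathbb N,\ D\in\mathcal D_K,\ \varphi\in\Phi).
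$$
The limit of the first sequence is at most $1/K$, because $D$ is small. Denote the limit of the second by $c_{D,\varphi}$.

Let $\varphi=\varphi\circ\theta_K$ have Lipschitz constant $\ell$, and let $x\in D\in\mathcal D_K$ with $\pi(x)=\omega$. Then
$$
|\varphi(f_n(x))-\varphi(f_n(\sigma_D(\omega)))|\le\ell\,\operatorname{osc}_D\theta_K(f_n)(\omega).
$$
Fix a further subsequence. Outside one negligible set, every limit point of the Cesàro means of $\varphi(f_n(x))$ therefore lies within $\ell/K$ of $c_{D,\varphi}(\omega)$, for all such $\varphi$, $K$ and $D$. Letting $K\to\infty$ shows that these means converge. It also shows that their limit does not depend on the further subsequence, up to a negligible set. Since $\Phi$ is dense, the lemma follows. ∎

In the second case we build a binary tree of random open sets. The difficulty is that rare large values could cancel, in a convex combination, the oscillation of the truncated fields. We control them through the *infimum* of $|f_n|$ over an open set, which can only increase when the set shrinks.

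**Lemma 3.4.** *Suppose that $(X^n)$ is bounded and that alternative (ii) holds for $g_n=\theta_K(f_n)$, for some $K\in\mathbb N$ and $\varepsilon>0$. Then $(X^n)$ has a Rademacher subsequence none of whose sequences of convex combinations converges in probability at all random times.*

*Proof.* Put $W_j=\pi(C\cap V_j)$, and call $j$ *active* at $\omega$ if $\omega\in W_j$. Pass to a subsequence such that, for all $j,L\in\mathbb N$, the variables
$$
\inf_{C\cap V_j}\theta_L(f_n),\qquad\sup_{C\cap V_j}\theta_L(f_n),\qquad\Big(\inf_{C\cap V_j}|f_n|\Big)\wedge L
$$
converge weakly in $L^2(W_j)$. Call the limits $\alpha^L_j$, $\beta^L_j$ and $\gamma^L_j$, and put $\gamma_j=\sup_L\gamma_j^L$. Discarding a null set, we may assume the following:

- $\gamma^L_j$ increases with $L$;
- if $V_i\subseteq V_j$, then $\alpha_i^L\ge\alpha_j^L$ and $\gamma^L_i\ge\gamma^L_j$ on $W_i$;
- $\beta^L_j-\alpha^L_j\ge\varepsilon$ on $W_j$ for all $L\ge K$.

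The last property follows from (ii), since oscillations increase with the level of truncation.

Let $J$ be a measurable choice of an active index. We write $\inf_J$ and $\sup_J$ for the extrema over the fibre of $C\cap V_{J(\omega)}$ above $\omega$. The three weak convergences remain true with $J$ in place of $j$.

*Step 1: a local bound.* We claim that there are $j_0,M\in\mathbb N$ and $\Delta_1\subseteq W_{j_0}$ with $Q(\Delta_1)>0$ such that
$$
\gamma_i\le M\ \text{ on }\Delta_1\cap W_i\quad\text{whenever }V_i\subseteq V_{j_0}.\tag{3.2}
$$
Suppose not. Then for almost every $\omega\in\pi(C)$, every active $j$ and every $M$, there is an active $i$ with $V_i\subseteq V_j$ and $\gamma_i(\omega)>M$. This inequality persists when $V_i$ shrinks. Always choosing the least suitable index, we obtain measurable active indices $J_1,J_2,\dots$ on $\pi(C)$ with
$$
\overline{V_{J_{M+1}}}\subseteq V_{J_M},\qquad\operatorname{diam}V_{J_M}\le1/M,\qquad\gamma_{J_M}>M.
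$$
These sets shrink to a point $\sigma(\omega)$. It depends measurably on $\omega$, and it lies in the fibre of $C$ because that fibre is closed.

Now $|f_n(\sigma)|\ge(\inf_{J_M}|f_n|)\wedge L$. By Mazur's lemma, convex combinations of the right side converge in $L^2$ to $\gamma^L_{J_M}$. Letting $L\to\infty$ gives
$$
\sup\big\{Q(Y>M):Y\in\operatorname{conv}\{|f_n(\sigma)|\}\big\}\ge Q(\pi(C))\quad\text{for every }M.
$$
This contradicts boundedness and proves the claim.

*Step 2: fixing the levels.* Let $Q_1=Q(\,\cdot\mid\Delta_1)$, with expectation $E_1$, and put $\eta=\varepsilon/10$. A *cell* is a measurable choice $J$ of an active index on $\Delta_1$ with $V_J\subseteq V_{j_0}$. We write $J'\subseteq J$ if $V_{J'}\subseteq V_J$ at every point.

By (3.2), we can choose a cell $J^1$ and an integer $L\ge K$ with $E_1\gamma^L_{J^1}>\sup_JE_1\gamma_J-\eta$. Next choose a cell $J^2\subseteq J^1$ with
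$$
c:=E_1\alpha^L_{J^2}>\sup_{J\subseteq J^1}E_1\alpha^L_J-\eta.
$$
By monotonicity, every cell $J\subseteq J^2$ satisfies
$$
E_1\beta^L_J\ge c+\varepsilon,\qquad E_1\alpha^L_J<c+\eta,\qquad E_1[\gamma_J-\gamma^L_J]<\eta.\tag{3.3}
$$

*Step 3: the tree.* Put $L_k=L\vee2^{k+1}M$. We construct indices $n_1<n_2<\cdots$ and cells $J_s$, indexed by finite $0$–$1$ strings $s$, starting with $J_\emptyset=J^2$.

Suppose that the cells for strings $s$ of length $k-1$ have been chosen. For a candidate $n_k$, put
$$
u_s=\sup_{J_s}\theta_L(f_{n_k}),\quad v_s=\inf_{J_s}\theta_L(f_{n_k}),\quad h_s=\inf_{J_s}|f_{n_k}|,\quad w_s=h_s\wedge L_k-h_s\wedge L.
$$
By (3.2), (3.3) and Markov's inequality, we can take $n_k$ so large that, for all these $s$,
$$
E_1u_s>c+\varepsilon-\eta,\quad E_1v_s<c+\eta,\quad E_1w_s<\eta,\quad Q_1(h_s\ge L_k)<2^{-k}.\tag{3.4}
$$

Since $f_{n_k}$ is continuous, there are cells $J_{s1}$ and $J_{s0}$, whose open sets have diameter at most $2^{-k}$ and closure in $V_{J_s}$, such that
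$$
\inf_{J_{s1}}f_{n_k}\ge\big(\sup_{J_s}f_{n_k}\big)\wedge L-\eta,\qquad\sup_{J_{s0}}f_{n_k}\le\big(\inf_{J_s}f_{n_k}\big)\vee(-L)+\eta.
$$
We again choose the least suitable indices, which ensures measurability.

If $\sup_{J_s}f_{n_k}<-L$, then this supremum equals $-h_s$. If $\inf_{J_s}f_{n_k}>L$, then this infimum equals $h_s$. Therefore
$$
\begin{aligned}
\theta_L(f_{n_k})&\ge u_s-\eta, & f_{n_k}&\ge u_s-(h_s-L)^+-\eta &&\text{on }J_{s1},\\
\theta_L(f_{n_k})&\le v_s+\eta, & f_{n_k}&\le v_s+(h_s-L)^++\eta &&\text{on }J_{s0}.
\end{aligned}\tag{3.5}
$$

For $I\subseteq\mathbb N$, the cells along the branch $\mathbf 1_I$ shrink to a measurable section $\sigma_I$ over $\Delta_1$. Outside $\Delta_1$ we put $\sigma_I(\omega)=(\omega,t_0)$, for a fixed $t_0\in T$. By (3.4) and (3.5), the expectation $E_1\theta_L(f_{n_k}(\sigma_I))$ exceeds $c+\varepsilon-2\eta$ for $k\in I$ and is below $c+2\eta$ for $k\notin I$.

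The contribution of $\Delta\setminus\Delta_1$ to $E\theta_L(f_{n_k}(\sigma_I))$ does not depend on $I$. Along a subsequence, it stays within $\eta Q(\Delta_1)$ of a constant. This subsequence is a Rademacher sequence.

*Step 4: convex combinations.* Let $(g^r)$ be convex combinations of $(f_{n_k})$. Passing to a subsequence, we may assume that their supports are disjoint. Let $I$ be the union of the supports with even $r$.

Along the branch $\mathbf 1_I$, denote the variables of stage $k$ by $u_k,v_k,h_k,w_k$. Let $U^r,V^r,R^r$ be the combinations of $u_k,v_k,w_k$ formed with the weights of $g^r$. By (3.4) and the Borel–Cantelli lemma, $Q_1$-almost surely $(h_k-L)^+=w_k$ for all large $k$. So (3.5) shows that, almost surely for all large even $r$,
$$
g^r(\sigma_I)-g^{r+1}(\sigma_I)\ \ge\ D^r:=U^r-V^{r+1}-R^r-R^{r+1}-2\eta.
$$
We have $D^r\le2L$ and, by (3.4), $E_1D^r\ge\varepsilon-6\eta>0$.

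If $g^r(\sigma_I)$ converged in probability, then $(D^r)^+$ would tend to $0$ in probability. Being bounded, it would also tend to $0$ in $L^1(Q_1)$. This is impossible. ∎

Together, the three lemmas give the dichotomy.

**Proposition 3.5.** *Every bounded sequence of fields has a subsequence that is either empirically convergent, or is a Rademacher sequence none of whose sequences of convex combinations converges in probability at all random times.*

*Proof.* Apply Lemma 3.2 successively to $\theta_K(f_n)$ with $\varepsilon=1/K$, for $K=1,2,\dots$. If (ii) occurs at some stage, use Lemma 3.4. Otherwise apply Lemma 3.3 to a diagonal subsequence. ∎

To construct convergent convex combinations we need the following theorem. It combines Rosenthal's results [16] with the fact that the first Baire class on a Polish space is angelic [4, Theorem 3F].

**Theorem 3.6** (Rosenthal; Bourgain, Fremlin and Talagrand). *Let $\mathcal H$ be a uniformly bounded set of continuous functions on a Polish space. Suppose that every sequence in $\mathcal H$ has a pointwise convergent subsequence. Then the pointwise closure of $\mathcal H$ is sequentially compact, and each of its elements is the pointwise limit of a sequence in $\mathcal H$.*

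We shall apply it on the space $\mathcal M$ of Borel probability measures on $S$ whose first marginal is $Q$. Since $\pi$ is continuous, $\mathcal M$ is a Polish space under weak convergence. Each random time $\rho$ gives an element of $\mathcal M$, namely the law of $(\xi,\rho)$. Negligible sets are null for every $\mu\in\mathcal M$.

For an empirically convergent sequence, we fix the following version of $\kappa$. At $x\in S$ it is the limit of $\frac1N\sum_{n\le N}\delta_{f_n(x)}$ if this limit exists, and $\delta_0$ otherwise.

**Lemma 3.7.** *Let $(X^n)$ be empirically convergent.*

- *(a) Let $\mu\in\mathcal M$, and let $\Psi$ be a bounded Borel function on $[-\infty,\infty]\times S$ that is continuous in its first variable. Then*
$$
\int\Psi(f_n(x),x)\,\mu(dx)\longrightarrow\iint\Psi(y,x)\,\kappa(x,dy)\,\mu(dx).
$$
- *(b) If $(X^n)$ is bounded, then $m=\int|y|\,\kappa(dy)$ is finite outside an evanescent set.*

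*Proof.* By dominated convergence, every subsequence of the numbers in (a) has Cesàro means tending to the right side. Hence the numbers themselves converge to it.

For (b), let $\rho$ be a random time. By truncation, $\liminf_N\frac1N\sum_{n\le N}|X^n_\rho|\ge m_\rho$ almost surely. Boundedness then gives $m_\rho<\infty$ almost surely, and the measurable section theorem completes the proof. ∎

In case (b) we define the *barycentre* $Z=\int y\,\kappa(dy)$, with $Z=0$ where $m=\infty$. It is obtained from the $X^n$ by pointwise limits. In particular, it is optional or predictable whenever all the $X^n$ are. For a finite set $F\subseteq\mathbb N$, write $X^F=|F|^{-1}\sum_{n\in F}X^n$.

**Proposition 3.8.** *Let $(X^n)$ be a bounded, empirically convergent sequence of fields with barycentre $Z$. Suppose that every sequence in $\operatorname{conv}\{X^n\}$ has an empirically convergent subsequence. Then there are finite sets $F_k$, with $\max F_k<\min F_{k+1}$ and $|F_k|\to\infty$, such that $X^{F_k}_\rho\to Z_\rho$ in probability for every random time $\rho$.*

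*Proof.* Write $Z_t=z(\xi,t)$, and refine the topology of $S$ so that $z$ is continuous as well. For finite nonempty $F\subseteq\mathbb N$, let $f_F=|F|^{-1}\sum_{n\in F}f_n$ and
$$
H_F(\mu)=\int\big(|f_F-z|\wedge1\big)\,d\mu+\frac1{|F|}+\frac1{\min F},\qquad\mu\in\mathcal M.
$$
These functions are continuous and bounded by $3$. By the hypothesis and Lemma 3.7(a), every sequence of them has a pointwise convergent subsequence.

By Theorem 3.6, it suffices to show that $0$ lies in their pointwise closure. Indeed, we then get $H_{F_k}\to0$ on all of $\mathcal M$, and a subsequence of $(F_k)$ has the required properties. The average of finitely many elements of $\mathcal M$ is again in $\mathcal M$, and $H_F$ is nonnegative and affine. So it is enough to make $H_F(\mu)$ small for a single $\mu$.

Put $z^K=\int\theta_K\,d\kappa$ and $m^K=\int(|y|\wedge K)\,\kappa(dy)$. By Lemma 3.7(a), $\theta_K(f_n)\to z^K$ and $|f_n|\wedge K\to m^K$ weakly in $L^2(\mu)$. Also $|z-z^K|\le m-m^K$.

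Fix $\eta\in(0,1)$ and make the following choices, in this order:

- a set $B=\{m\le M\}$ with $\mu(B^c)<\eta$;
- a level $K$ with $\int_B(m-m^K)\,d\mu<\eta$;
- an integer $N>(4K^2+1)/\eta^2$;
- a level $L\ge K$ with $\limsup_n\mu(|f_n|>L)<\eta/N$.

The last choice is possible because $\kappa$ is carried by $\mathbb R$, $\mu$-almost everywhere. For all large $n$ we then have
$$
\mu(|f_n|>L)<\eta/N,\qquad\int_B\big(|f_n|\wedge L-|f_n|\wedge K\big)\,d\mu<\eta.
$$

Choose a set $F$ of $N$ such indices, all larger than $1/\eta$, for which the functions $\theta_K(f_n)-z^K$ have pairwise inner products at most $1/N$. Their mean has $L^2(\mu)$-norm less than $\eta$. On the set where $|f_n|\le L$ for all $n\in F$, we have
$$
|f_F-z|\le\frac1N\sum_{n\in F}\big(|f_n|\wedge L-|f_n|\wedge K\big)+\Big|\frac1N\sum_{n\in F}\theta_K(f_n)-z^K\Big|+(m-m^K).
$$
The complement of this set has measure less than $\eta$, and so does $B^c$. Hence $\int(|f_F-z|\wedge1)\,d\mu\le5\eta$ and $H_F(\mu)\le7\eta$. ∎

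*Proof of Theorem 2.5.* By Lemma 3.1(b), every sequence in $\mathcal C$ is a bounded sequence of fields on $T=[0,1]$.

(1) ⇒ (3) and (4) ⇒ (3). Each of (1) and (4) excludes the second alternative of Proposition 3.5. For (1) we use Lemma 3.1(a).

(3) ⇒ (1). Pass to an empirically convergent subsequence and apply Proposition 3.8. The barycentre is optional. This also proves the last sentence of the theorem.

(3) ⇒ (2). Apply Lemma 3.7(a) to the law of $(\xi,\tau)$. The limiting law is carried by $\mathbb R$ by Lemma 3.7(b).

(2) ⇒ (4). Suppose that $(X^n)$ is a Rademacher sequence in $\mathcal C$, with level $K$. Pass to a subsequence that converges in law at every stopping time and for which $\theta_K(X^n_1)$ converges weakly in $L^2$. For every $[0,1]\cup\{\infty\}$-valued stopping time $\tau$, the expression
$$
E[\theta_K(X^n_\tau);\,\tau\le1]=E[\theta_K(X^n_{\tau\wedge1})]-E[\theta_K(X^n_1);\,\tau>1]
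$$
then converges. By (3.1) and dominated convergence, $E[\theta_K(X^n_\rho)]$ converges for every random time $\rho$. This contradicts Definition 2.3 when $I$ consists of every second index of the subsequence. ∎

*Proof of Corollary 2.6.* By Theorem 2.5, we need only show that the Komlós property implies boundedness. If boundedness fails at $\tau$, there are $\varepsilon>0$ and $X^n\in\mathcal C$ with $P(X^n_\tau\ge n)\ge\varepsilon$. By concavity, any convex combinations satisfy $E[\widetilde X^n_\tau\wedge n]\ge n\varepsilon$. Hence $P(\widetilde X^n_\tau\ge n\varepsilon/2)\ge\varepsilon/2$, and $\widetilde X^n_\tau$ cannot converge to a finite limit. ∎

*Proof of Corollary 2.7.* Clearly $\overline{\mathcal C}$ is convex and bounded. Let $X^n\in\overline{\mathcal C}$ be the limit of $X^{n,k}\in\mathcal C$ as $k\to\infty$. Represent these processes by continuous functions $f_n$ and $f_{n,k}$ on one space $S$. Every $\mu\in\mathcal M$ disintegrates into a random probability measure on $[0,1]$. So Lemma 3.1(a) gives $f_{n,k}\to f_n$ in $\mu$-probability.

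By Theorem 2.5(3) and Lemma 3.7(a), Theorem 3.6 applies to the functions $\mu\mapsto\int\theta_K(f_{n,k})\,d\mu$. Their closure contains the functions $\mu\mapsto\int\theta_K(f_n)\,d\mu$, which therefore have a pointwise convergent subsequence. Thus $(X^n)$ is not a Rademacher sequence, and $\overline{\mathcal C}$ has the Komlós property.

Suppose now that $X^n\to X$ at all stopping times, with $X$ optional. Include in the representation a continuous function $f$ for $X$. Theorem 3.6 applies to the functions $\mu\mapsto\int(|f_{n,k}-f|\wedge1)\,d\mu$, and $0$ lies in their closure. Hence a sequence taken from the $X^{n,k}$ converges to $X$ at all stopping times. So $\overline{\mathcal C}$ is closed, and the last assertion follows. ∎

## 4. A counterexample

Proposition 3.8 makes an assumption on the whole convex hull of the sequence. The next result shows that an assumption on the sequence alone would not do. The reason is that averaging can turn rare large values into oscillations of order one. In particular, the $L^1$ bound in Theorem 2.9 cannot be weakened to boundedness in the sense of Definition 2.1.

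**Proposition 4.1.** *On a suitable filtered probability space there are nonnegative optional processes $X^n$ with the following properties.*

1. *The set $\{Y^*:Y\in\operatorname{conv}\{X^n\}\}$ is bounded in probability.*
2. *$X^n_\rho$ converges in law for every random time $\rho$. In particular, there is no Rademacher subsequence.*
3. *No sequence of convex combinations converges in probability at all deterministic times.*

*Proof.* Put $H_i=2^{2^i}$ for $i\ge1$, so that $H_{i+1}=H_i^2$. Take variables $\zeta_n$, uniform on $\{0,1\}$, and events $A_{n,i}$ with $P(A_{n,i})=1/H_i$, all independent. Discard the null set on which, for some $n$, infinitely many $A_{n,i}$ occur. Let $\mathcal F_t=\mathcal F$ for all $t$.

Let $T$ be the set of sequences $t=(F_i)_{i\ge1}$ of subsets of $\mathbb N$ with $|F_i|\le H_{i+1}$. It is an uncountable Polish space, so we may identify it with $[0,1]$ by a Borel isomorphism. Define
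$$
X^n_t=\zeta_n+\sum_{i:\ n\in F_i}H_i\,\mathbf 1_{A_{n,i}}.
$$

(1) Let $Y=\sum_na_nX^n$ be a convex combination and let $\lambda\ge1$. We split the pairs $(n,i)$ with $a_n>0$ into three classes.

- The pairs with $a_n<1/H_{i+2}$ contribute at most $\sum_iH_{i+1}H_i/H_{i+2}\le1$ to $Y_t$, for every $t$.
- The probability that $A_{n,i}$ occurs for some pair with $a_nH_i>\lambda$ is at most $\sum_n2a_n/\lambda=2/\lambda$.
- For each $n$, at most $4+\log_2\lambda$ values of $i$ remain. The sum of $a_nH_i\mathbf 1_{A_{n,i}}$ over the remaining pairs therefore has expectation at most $4+\log_2\lambda$.

Hence $P(Y^*>2+\lambda)\le(6+\log_2\lambda)/\lambda$.

(2) For a random time $\rho=(F_i)$ and any $i_0$,
$$
P(X^n_\rho\ne\zeta_n)\le\sum_{i\le i_0}P(n\in F_i)+\sum_{i>i_0}1/H_i.
$$
The first sum tends to $0$ as $n\to\infty$, because each $F_i$ is finite. So $X^n_\rho-\zeta_n\to0$ in probability.

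(3) Suppose that the convex combinations $Y^r=\sum_na^r_nX^n$ converge in probability at every $t\in T$. We may assume that their supports are disjoint. At the time with all $F_i$ empty, the $Y^r$ are the independent bounded variables $\sum_na^r_n\zeta_n$. Their convergence forces $\sum_n(a^r_n)^2\to0$, and their limit is then $\frac12$.

For large $r$ and $n$ in the support of $a^r$, define $i(n)$ by
$$
H_{i(n)}\le1/a^r_n<H_{i(n)+1}.
$$
For given $r$ and $i$, fewer than $H_{i+1}$ indices $n$ have $i(n)=i$. Since the weights tend to $0$ uniformly, we can pass to a subsequence along which different $r$ use disjoint sets of values $i(n)$.

Let $F_i$ consist of those $n$ with $i(n)=i$ that lie in a support with even $r$. Then $t=(F_i)\in T$. For odd $r$ we have $Y^r_t=\sum_na_n^r\zeta_n$. For even $r$ we have $Y^r_t=\sum_na_n^r\zeta_n+G^r$, where
$$
G^r=\sum_na^r_nH_{i(n)}\mathbf 1_{A_{n,i(n)}}.
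$$
The variable $G^r$ has mean $1$ and variance at most $\sum_n(a^r_n)^2H_{i(n)}\le1$. So it does not tend to $0$ in probability, and $Y^r_t$ does not converge. ∎

## 5. Proof of Theorems 2.8 and 2.9

We first show that a Rademacher sequence must oscillate often. In the next lemma $T$ is either $[0,1]$, or $[0,1]\times\{0,1\}$ with the lexicographic order. The number $M_\varepsilon$ refers to this order.

**Lemma 5.1.** *If $\{M_\varepsilon(X^n):n\in\mathbb N\}$ is bounded in probability for each $\varepsilon>0$, then $(X^n)$ is not a Rademacher sequence.*

*Proof.* Suppose that it is, with constants $K,a,b$. Put $c=(a+b)/2$ and $\delta=(b-a)/2$, and note that $|c|\le K$.

Fix $N$ and list $\{-1,1\}^N$ as $s^1,\dots,s^{2^N}$. For $i\le N$, let $\rho_i$ be a random time for the set $\{n\le2^N:s^n_i=1\}$. Put
$$
\Sigma_n=\sum_{i=1}^Ns^n_i\big(\theta_K(X^n_{\rho_i})-c\big),\qquad n\le2^N.
$$
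Then $E\Sigma_n\ge\delta N$ and $|\Sigma_n|\le2KN$.

For each $\omega$, arrange $\rho_1,\dots,\rho_N$ in increasing order. Let $R_n$ be the largest absolute partial sum of the signs $s^n_i$ taken in this order. The order does not depend on $n$. So Doob's inequality for the simple random walk gives $2^{-N}\sum_nR_n\le2\sqrt N$ at every $\omega$.

Suppose that $M_\varepsilon(X^n)\le m$. Go through the ordered times, and start a new group whenever $X^n$ differs by more than $\varepsilon$ from its value at the start of the current group. This produces at most $m+1$ groups. The signs in each group sum to at most $2R_n$ in absolute value. Therefore $\Sigma_n\le\varepsilon N+4K(m+1)R_n$.

Averaging over $n$ and taking expectations yields
$$
\delta\le\varepsilon+\frac{8K(m+1)}{\sqrt N}+2K\sup_nP\big(M_\varepsilon(X^n)>m\big).
$$
This is false if we take $\varepsilon=\delta/3$, then $m$ large, and then $N$ large. ∎

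*Proof of Theorem 2.8.* As in [6], we split each time into a left and a right point. On $T=[0,1]\times\{0,1\}$, associate with $X\in\mathcal C$ the field
$$
X_{(t,0)}=X_{t-},\qquad X_{(t,1)}=X_t.
$$
Approximating left limits by nearby values shows that this does not increase $X^*$ or $M_\varepsilon(X)$.

Under either hypothesis on the suprema, every sequence of these fields is bounded. In the nonnegative case we use that a convex combination of the variables $X_\rho$ is the value at $\rho$ of an element of $\mathcal C$.

By Lemma 5.1 and Proposition 3.5, every sequence of these fields has an empirically convergent subsequence. So Proposition 3.8 applies. Put $X^{(0)}_t=Z_{(t,0)}$ and $X^{(1)}_t=Z_{(t,1)}$. These processes are predictable and optional, respectively, since they arise by pointwise limits from such processes. The random times $(\tau,0)$ and $(\tau,1)$ give the two convergences. ∎

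For Theorem 2.9 we dominate the large values of the processes by supermartingales.

*Proof of Theorem 2.9.* The two alternatives exclude each other. By Lemma 3.1 and Proposition 3.5, we may assume that $(X^n)$ is empirically convergent, with limit $\kappa$ and barycentre $X$. These properties pass to subsequences. So it suffices to find convex combinations converging to $X$ at all stopping times.

Let $Y^n$ be the Snell envelope of $|X^n|$; see [14] and [8, Appendix I]. It is an optional strong supermartingale with $Y^n\ge|X^n|$ and $EY^n_0=\sup_\tau E|X^n_\tau|$.

The convex hull of the $Y^n$ consists of nonnegative strong supermartingales whose initial values are bounded in $L^1$. By [6, Lemma 6.1], the numbers $M_\varepsilon(Y)$ are bounded in probability on this hull. That lemma is stated for $Y_0=1$; on $\{Y_0\le R\}$ one applies it to $1+(Y-Y_0)/R$. By Lemma 5.1 and Proposition 3.5, every sequence in the hull has an empirically convergent subsequence.

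Pass to a subsequence along which $(Y^n)$ is empirically convergent, with limit $\kappa'$. Take the sets $F_k$ given by Proposition 3.8 for $(Y^n)$. Thinning them out, we may assume that $|F_1|+\dots+|F_{k-1}|=o(|F_k|)$.

Apply Definition 2.4 to the subsequence $\bigcup_kF_k$. For every $K\in\mathbb N$ it gives, outside an evanescent set,
$$
\frac1{|F_k|}\sum_{n\in F_k}\theta_K(X^n)\to\int\theta_K\,d\kappa,\qquad\frac1{|F_k|}\sum_{n\in F_k}(Y^n\wedge K)\to\int(y\wedge K)\,\kappa'(dy).
$$
Since $Y^{F_k}$ converges to the barycentre of $\kappa'$, for every stopping time $\tau$ we obtain
$$
\Big|X^{F_k}_\tau-\frac1{|F_k|}\sum_{n\in F_k}\theta_K(X^n_\tau)\Big|\le\frac1{|F_k|}\sum_{n\in F_k}(Y^n_\tau-K)^+\ \xrightarrow{P}\ \int(y-K)^+\,\kappa'_\tau(dy).
$$
As $K\to\infty$, the last integral tends to $0$ and $\int\theta_K\,d\kappa_\tau$ tends to $X_\tau$, by Lemma 3.7(b). Hence $X^{F_k}_\tau\to X_\tau$ in probability. ∎

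## 6. Proof of Theorem 2.10 and Corollary 2.11

Both results follow from Proposition 3.5, applied to a uniformly bounded sequence.

*Proof of Theorem 2.10.* Put $Y^n=|X^n-X|\wedge1$. By Lemma 3.1(a), $EY^n_\rho\to0$ for every random time $\rho$. Hence no subsequence is a Rademacher sequence, and Proposition 3.5 gives an empirically convergent subsequence.

Along every further subsequence, the Cesàro means converge outside an evanescent set to the barycentre $Z\ge0$. Since $EZ_\rho=0$ for all random times $\rho$, the section theorem shows that $Z$ is evanescent. This is the first assertion.

Under the additional hypothesis, the optional process $G=\sup_n|X^n-X|$ is almost surely finite at every stopping time. By the optional section theorem, it is finite outside an evanescent set. The second assertion now follows from $|X^n-X|\le(1+G)Y^n$. ∎

*Proof of Corollary 2.11.* The condition is necessary, because a convergent sequence of real numbers is bounded.

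Conversely, let $\widetilde X^n$ be convex combinations as in the statement. By the Komlós property, they have convex combinations $\widehat X^n$ that converge at all stopping times to an optional process $X$. These satisfy $|\widehat X^n|\le\sup_m|\widetilde X^m|$. By Theorem 2.10, the Cesàro means $C_N$ of a subsequence of $(\widehat X^n)$ converge to $X$ outside an evanescent set. The processes $2C_{2N}-C_N$ have the same limit, and they are convex combinations of the original sequence. ∎
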